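\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\def\C{\mathbb{C}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\Q{\mathcal{Q}}
\def\R{\mathcal{R}}
\def\V{\mathcal{V}}
\def\ord{\operatorname{ord}}
\def\ve{\varepsilon}

\begin{document}
\title{Locus Configurations without Zero Angles are Linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the hyperplanes of an affine locus configuration, in the sense
of Chalykh, Feigin and Veselov, have a common point unless two of them make a
zero angle. Thus, in every dimension and for arbitrary complex hyperplanes,
each non-linear locus configuration contains an Adler--Moser subsystem. This
classifies the planar configurations without parallel lines, and reduces the
configurations with real normals to the linear ones.
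\end{abstract}
\maketitle

Consider a Schr\"odinger operator $L=-\Delta+u$ on $\C^n$ with potential
\begin{equation}\label{pot}
u(x)=\sum_j\frac{g_j}{\ell_j(x)^2}\ ,\qquad g_j=m_j(m_j+1)\ ,\qquad
\ell_j=\alpha_j+c_j\ .
\end{equation}
The sum is finite, the $m_j$ are positive integers, and $c_j\in\C$. The
$\alpha_j$ are linear forms, identified with vectors by the standard bilinear
form and normalized by $(\alpha_j,\alpha_j)=1$. The hyperplanes
$H_j=\{\ell_j=0\}$ are assumed to be distinct. They form a {\it locus
configuration} if, for every $j$,
\begin{equation}\label{locus}
\sum_{l\ne j}\frac{g_l\,(\alpha_j,\alpha_l)^{2i-1}}{\ell_l^{\,2i+1}}\equiv0
\quad\text{on }H_j\ ,\qquad i=1,\ldots,m_j\ .
\end{equation}
The configuration is {\it linear} if all the $H_j$ pass through one point,
which is then taken as the origin.

Equations \eqref{locus} were introduced by Chalykh, Feigin and Veselov
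\cite{CFV} in their work on Hadamard's problem. They proved that
$\Box_{N+1}+u$ satisfies Huygens' principle for every locus configuration and
all large odd $N$. Conversely, every Huygens potential $u(x)$ with rational
Hadamard coefficients comes from a locus configuration.

For $n=1$ the solutions of \eqref{locus} are the Adler--Moser potentials
\cite{AMM,AM,DG}, and most of them are not linear. For $n=2$ the linear
solutions are those of Berest and Lutsenko (see \cite{BL,B} and \cite{CFV},
Sect.~4). In higher dimensions the linear solutions include the Coxeter
configurations and their deformations \cite{CFV,CV}. The description of
non-linear configurations for $n\ge2$ was left open in \cite{CFV}, where only
the reducible examples of \cite{BW} are recorded. The basic question is
whether there are non-linear configurations of a truly multidimensional kind,
containing no Adler--Moser subsystem. We show that there are none.

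We first state what we need about a linear locus configuration in $\C^N$. Put
$A=\prod\alpha_j^{m_j}$ and $M=\deg A$. A function $f$ is {\it
quasi-invariant} if $Af$ is holomorphic and, for each $j$, the normal
derivatives of $\alpha_j^{m_j}f$ of orders $1,3,\ldots,2m_j-1$ vanish on
$H_j$. Those $f$ for which $Af$ is a polynomial form a graded space
$\Q=\bigoplus_{d\ge-M}\Q_d$. We write $x^2$ for $(x,x)$.

\begin{theorem}[\cite{CFV}, Sects.~2 and 3]\label{T1}
For a linear locus configuration, $L\Q\subset\Q$. The Baker--Akhiezer
function, given by Berest's formula
\begin{equation}\label{ber}
\psi(x,k)=\frac{(L+k^2)^M\,[A(x)\,e^{(k,x)}]}{(-2)^M\,M!\,A(k)}\ ,
\end{equation}
is quasi-invariant, is symmetric in $x$ and $k$, and satisfies
$L\psi=-k^2\psi$. It has the form
$\psi=e^{(k,x)}\sum_{\nu=0}^MU_\nu(x,k)$, where $U_0=1$ and $A(x)A(k)U_\nu$ is
a polynomial, homogeneous of degree $M-\nu$ in each of $x$ and $k$.
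\end{theorem}

\begin{remark}
The equation for $\psi$ amounts to the transport equations
\begin{equation}\label{tr}
2\,(k,\partial_x)\,U_\nu=L\,U_{\nu-1}\ .
\end{equation}
Together with Euler's identity, they show that the $2^\nu U_\nu$ are the
Hadamard (heat kernel) coefficients of $L$; this goes back to \cite{BV}. In
particular, $U_\nu(x,x)$ is a universal polynomial in $u$ and its derivatives,
and
\begin{equation}\label{diag}
U_\nu(x,x)=\frac{(-u/2)^\nu}{\nu!}+(\text{terms with fewer than $\nu$ factors})\ .
\end{equation}
\end{remark}

Extend the bilinear form to affine functions through their linear parts, so
that the constants form its radical. Call a configuration {\it nondegenerate}
if the form is nondegenerate on the span of every subset of the $\ell_j$. Such
a configuration is linear, since $1$ is not in the span of the $\ell_j$. We
say that $H_j$ and $H_l$, $j\ne l$, {\it make a zero angle} if
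$(\alpha_j,\alpha_l)^2=1$. Our main result is the following.

\begin{theorem}\label{T2}
A locus configuration in $\C^n$ in which no two hyperplanes make a zero angle
is nondegenerate. In particular, it is linear.
\end{theorem}

\begin{remark}
Negative powers of non-proportional affine functions on $H_j$ are linearly
independent. Hence \eqref{locus} {\it splits} into separate equations, one for
each two-dimensional space spanned by $\ell_j$ and some $\ell_l$ (cf.
\cite{CFV}). The locus property therefore depends only on the multiplicities,
scalar products and linear relations of the $\ell_j$. It is inherited by the
set of all $\ell_j$ lying in a given subspace.

If $H_j$ and $H_l$ make a zero angle, the members of the configuration in the
span of $\ell_j,\ell_l$ are $\pm(\ell_j-b_i\ell_0)$, where $\ell_0$ spans the
radical of this plane. Their equations are the one-dimensional locus equations
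for the points $b_i$, which are thus the poles of an Adler--Moser potential
\cite{DG}. So Theorem~\ref{T2} says that {\it every non-linear locus
configuration contains an Adler--Moser subsystem with more than one
hyperplane}.

For $n=2$, zero angle means parallel. Hence the planar locus configurations
without parallel lines are exactly the translates of the Berest--Lutsenko
ones. We do not classify all configurations that contain an Adler--Moser
subsystem. Theorem~\ref{T3} below treats those with real normals. For complex
normals it remains open, even in the plane, whether such a subsystem must be
orthogonal to the other hyperplanes.
\end{remark}

To prove Theorem~\ref{T2} we count quasi-invariants of negative degree in two
ways. Both counts use the homogeneous components of $\psi$,
\begin{equation}\label{W}
W_d(x,k)=\sum_{\nu\ge-d}U_\nu(x,k)\,\frac{(k,x)^{d+\nu}}{(d+\nu)!}\ ,\qquad
W_d(\cdot\,,k)\in\Q_d\ ,\qquad LW_d=-k^2\,W_{d-2}\ .
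\end{equation}
These resum the Hadamard coefficients into finite sums of products of a
function of $x$ and a function of $k$. (For linear configurations in the
plane, a resummation with separated variables was computed explicitly in
\cite{BCE}.) On the diagonal, the $W_d$ give a trace formula for $\dim\Q_d$.
Off the diagonal, they allow us to extend quasi-invariants from a
subconfiguration to the whole. For a minimal counterexample, the extensions
will be more numerous than the trace formula permits.

The trace formula needs a substitute for the Gaussian integral. In the next
two lemmas the configuration is a nondegenerate locus configuration in $\C^N$,
and $\R=\C[x,A^{-1}]$.

\begin{lemma}\label{L1}
There is a linear functional $I$ on $\R$ such that
$I(\partial_aF)=I(x_aF)$ for all $F$ and $a=1,\ldots,N$, and which on
polynomials is the integral against the standard Gaussian probability measure.
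\end{lemma}

\begin{proof}
The operators $\nabla_a=\partial_a-x_a$ commute. By partial fractions, $\R$ is
the sum of the spaces $\C[x,\prod_{j\in S}\alpha_j^{-1}]$ over linearly
independent sets $S$. As a module over the Weyl algebra, each of these has
finite length. Its simple factors are generated by delta-functions $\delta_X$
of intersections $X$ of the hyperplanes. The same is then true of $\R/\C[x]$.

By nondegeneracy $\C^N=X\oplus X^\perp$, so such a factor is
$\C[X]\otimes\C[\partial_{X^\perp}]\,\delta_X$. It is free of rank one over
$\C[\nabla]$: up to terms of lower degree, $\nabla$ acts as $-x$ on the first
tensor factor and as $\partial$ on the second. Hence $\R/\C[x]$ is free over
$\C[\nabla]$, and there is a $\C[\nabla]$-linear projection $\R\to\C[x]$.
Compose it with the Gaussian integral.
\end{proof}

Let $x'$ be the projection of $x$ to a nondegenerate subspace of dimension
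$N'$. If $F\in\R$ depends only on $x'$ and is homogeneous of degree $e$, then
\begin{equation}\label{eul}
I(x'^{\,2}F)=(N'+e)\,I(F)\ .
\end{equation}
The next proof adapts to our setting the Gaussian identities found in
\cite{FHV1,FHV2} for a class of real configurations.

\begin{lemma}\label{L2}
The functions $W_d(\cdot\,,k)$ span $\Q_d$. For any $I$ as in Lemma~\ref{L1},
\begin{equation}\label{hil}
\sum_d\dim\Q_d\ q^d=\sum_\nu I\big(U_\nu(x,x)\big)\,q^{-\nu}(1-q)^{2\nu-N}\ .
\end{equation}
\end{lemma}

\begin{proof}
Write $I_k$ for $I$ applied in the variable $k$, and $E$ for the Euler
operator. For $f\in\Q$ put $\Pi f(x)=I_k(\psi(x,k)f(k))$, understood as a
formal sum of homogeneous components in $x$. We claim that
\begin{equation}\label{rep}
\Pi f=e^{x^2/2}\,e^{-L/2}f\ .
\end{equation}
Here $e^{-L/2}f$ is a finite sum, because $L$ lowers degrees in $\Q$.

Let $f\in\Q_d$, and let $D$ be the differential operator in $k$ defined by
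$D\,e^{(k,x)}=A(x)\psi$. Integration by parts gives
$$
A(x)\,\Pi f=I_k\big(e^{(k,x)}h(k)\big)\ ,\qquad
h=e^{k^2/2}D^*(e^{-k^2/2}f)\ .
$$
By \eqref{ber} with $x$ and $k$ interchanged, the formal adjoint $D^*$ is a
linear combination of the operators $\Delta^{M-i}\circ A\circ L^i$. The
operator $e^{k^2/2}Le^{-k^2/2}=L+2E+N-k^2$ preserves $\Q$, so $h$ is a
polynomial. Also, $D$ is homogeneous of degree $-M$ and equals $A(\partial_k)$
up to terms of lower order. Hence the top homogeneous part of $h$ is $Af$.
Since $I_k(e^{(k,x)}h)=e^{x^2/2}(e^{\Delta/2}h)(x)$, we obtain
$\Pi f=e^{x^2/2}F$, where $F$ is $f$ plus finitely many terms of lower degree.

The relations $E_x\psi=E_k\psi$ and $L\psi=-k^2\psi$ give, after integration
by parts, $(E+L+N+d)\,\Pi f=0$. This means $(E-d)F=LF$. Solving for the
homogeneous components from the top down yields $F=e^{-L/2}f$, which is
\eqref{rep}.

Apply \eqref{rep} to $e^{L/2}f$ and take the component of degree $d$:
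$$
f(x)=I_k\big(W_d(x,k)\,(e^{L/2}f)(k)\big)\ ,\qquad f\in\Q_d\ .
$$
This proves the first assertion. Taking the trace and using \eqref{W}, we get
$$
\dim\Q_d=\sum_{i\ge0}\frac1{i!}\,I\big((-x^2/2)^i\,W_{d-2i}(x,x)\big)\ .
$$
So the left side of \eqref{hil} is
$\sum_\nu q^{-\nu}I\big(e^{(q-q^2/2)x^2}U_\nu(x,x)\big)$. By \eqref{eul}, the
exponential multiplies $I(U_\nu(x,x))$ by $(1-2q+q^2)^{\nu-N/2}$.
\end{proof}

For any linear locus configuration $\B$ in $\C^{2r}$, put
$$
\beta(\B)=\dim\Q_{-r}+2\sum_{d<-r}\dim\Q_d\ .
$$
Suppose that $\B$ is nondegenerate, and multiply \eqref{hil} by $q^r$. The
right side becomes $\sum_\nu I(U_\nu)\,(q^{-1}-2+q)^{\nu-r}$. The terms with
$\nu<r$ contain only positive powers of $q$. The others add up to a Laurent
polynomial invariant under $q\mapsto q^{-1}$. Evaluating it at $q=1$ gives
\begin{equation}\label{trace}
\beta(\B)=I\big(U_r(x,x)\big)\ .
\end{equation}

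Now assume that Theorem~\ref{T2} fails. Among the degenerate subspaces spanned
by some of the $\ell_j$, choose a minimal one, and discard the $\ell_j$
outside it. Its dimension $r$ is at least $3$, since there are no zero angles.
By minimality it contains a nondegenerate hyperplane, so its radical is a
line. We may thus identify it with the space of affine functions on
$\C^{r-1}$. Changing notation, we have a locus configuration $\A$ in $\C^n$,
with $n=r-1\ge2$, such that
\begin{itemize}
\item[$(*)$] the $\ell_j$ span the space of all affine functions, and every
proper subspace spanned by some of them is nondegenerate.
\end{itemize}
Any $n$ of the $\ell_j$ then satisfy the same linear relations as their linear
parts. So the hyperplanes $\alpha_j=0$ are distinct and form a nondegenerate
configuration $\A_\infty$. It is a locus configuration, as one sees from the
leading terms of \eqref{locus} at infinity.

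We pass to $\C^{2r}$, with points $X=(s,x,y,t)$, where $s,t\in\C$ and
$x,y\in\C^n$, and with the form $X^2=x^2-y^2+2st$. The linear forms
$\hat\ell_j=\alpha_j(x)+c_js$ have the same relations and scalar products as
the $\ell_j$. They define a linear locus configuration $\hat\A$; apart from
the variables $y$, this is the isotropic projectivisation of \cite{CFV}. We
regard $\A_\infty$ as a configuration in $\C^{2r}$ too, and fix a functional
$I$ for it.

Replacing each $c_j$ by $\ve c_j$, $\ve\ne0$, changes $\hat\A$ by an isometry.
Quasi-invariance in degree $d$ is a linear system for the numerator $Af$, with
coefficients polynomial in $\ve$. At $\ve=0$ it becomes the system for
$\A_\infty$, because the hyperplanes stay distinct. Therefore
\begin{equation}\label{semi}
\beta(\hat\A)\le\beta(\A_\infty)\ .
\end{equation}
We shall contradict this inequality.

The subspace $\Lambda=\{y=x,\ t=0\}$ is totally isotropic of dimension $r$.
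Polynomials in $s$ and $y$ restrict to all polynomials on $\Lambda$. They are
constant along the normals of the hyperplanes, so multiplication by them
preserves quasi-invariance. A translation of $\C^n$ by $b$ lifts to the
isometry
\begin{equation}\label{transl}
(s,x,y,t)\mapsto\big(s,\ x-sb,\ y-sb,\ t+(b,x-y)\big)\ ,
\end{equation}
which preserves $\Lambda$.

An {\it edge} will mean a subspace of $\Lambda$ cut out by some of the
$\hat\ell_j$; both $\Lambda$ and $0$ are edges. For an edge $Z$, let $\B_Z$ be
the locus configuration formed by the hyperplanes of $\hat\A$ containing $Z$.
We denote its operator by $L_Z$, and its other data by $\Q^Z,U^Z_\nu,W^Z_d$.
Thus $\B_0=\hat\A$. If $Z\ne0$, then $(*)$ shows that $\B_Z$ is nondegenerate
and that $s$ does not vanish identically on $Z$.

For a rational function $f$ with poles on our hyperplanes and a point $P$,
write
$$
f(P+\ve X)=\sum_e\ve^e\,[f]^e_P(X)\ ,\qquad
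\ord_Pf=\min\{e:[f]^e_P\ne0\}\ .
$$
If $\ord_Pf\ge d$, then for every vector $Q$, every $e$ and generic $X$,
\begin{equation}\label{two}
[f]^e_{P+\delta Q}(X)=\delta^{\,d-e}\Big(\big[\,[f]^d_P\,\big]^e_Q(X)+O(\delta)\Big)\ ,
\qquad\delta\to0\ .
\end{equation}
Indeed, $\delta^{-d}f(P+\delta(Q+\eta X))$ becomes holomorphic at
$\delta=\eta=0$ after multiplication by a power of $\eta$. At $\delta=0$ it
equals $[f]^d_P(Q+\eta X)$, and \eqref{two} compares the coefficients of
$\eta^e$.

\begin{lemma}\label{L3}
Let $Y\subsetneq Z$ be edges. Let $Q\in Z$ have $s(Q)=1$ and lie on no
hyperplane outside $\B_Z$. If $G\in\Q^Z_d$ is invariant under translations
along $Q$, then there is $F\in\Q^Y_d$ such that
\begin{itemize}
\item[(a)] $[F]^d_Q=G$;
\item[(b)] $F=G$ on the hyperplane $Q^\perp$;
\item[(c)] $\ord_PF\ge\ord_PG$ for all $P\in Q^\perp$, and in particular for
all $P\in\Lambda$.
\end{itemize}
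\end{lemma}

\begin{proof}
By \eqref{transl} we may assume $Q=(1,0,0,0)$. Then $Q^\perp=\{t=0\}$, and the
equations of $\B_Z$ involve only $z=(x,y)\in\C^{2n}$. We first show that
\begin{equation}\label{lim}
\lim_{\sigma\to\infty}U^Y_\nu(X+\sigma Q,K)=U^Z_\nu(X,K)=
\lim_{\sigma\to\infty}U^Y_\nu(X,K+\sigma Q)\ .
\end{equation}
Let $a\ge0$ be the largest order of growth in $\sigma$ of the functions
$U_\nu^Y(X+\sigma Q,K)$, and let $V_\nu$ be their coefficients of $\sigma^a$
at infinity. The $V_\nu$ solve \eqref{tr} for $L_Z$, and $V_\nu$ is
homogeneous of degree $-\nu-a$ in $X$.

Now let $V$ be any rational function whose denominator is a polynomial in $X$
times a polynomial in $K$. If $V$ is homogeneous of degree $e<0$ in $X$ and
$(K,\partial_X)V=0$, then $V=0$, because
$$
V(X,K)=V(X+\lambda K,K)=\lambda^eV(K+X/\lambda,K)\to0\quad(\lambda\to\infty)\ .
$$
If $a>0$, this gives $V_\nu=0$ for all $\nu$ by induction, which is absurd. So
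$a=0$, and the same argument gives $V_\nu=U^Z_\nu$. The second limit in
\eqref{lim} follows by symmetry.

Take $K=\sigma Q+\zeta$ with generic $\zeta\in\C^{2n}$, so that
$(X,K)=\sigma t+(z,\zeta)$ and $K^2=\zeta^2$. Expand $W^Y_d(X,K)$ in powers of
$\sigma$ at infinity. Let $F\in\Q^Y_d$ be the coefficient of $\sigma^c$, where
$c\ge0$. The corresponding coefficient of $W_d^Z$ is
$$
G=t^c\,W^Z_{d-c}(z,\zeta)/c!\ .
$$
Since $(X,K)$ does not involve $s$, the first limit in \eqref{lim} gives
$F\to G$ as $s\to\infty$. (That limit is a ratio of leading coefficients in
$s$, so it commutes with the expansion in $\sigma$.) The second limit gives
$F=G$ for $t=0$.

Let $\V_d$ be the span of these functions $F$, over all $\zeta$ and $c\ge0$.
Each $F\in\V_d$ has a limit $G$ as $s\to\infty$, and (b) holds for this pair.
So does (a), since $F(Q+\ve X)=\ve^dF(X+Q/\ve)$. By Lemma~\ref{L2}, applied to
$\B_Z$ in $\C^{2n}$, every $s$-independent element of $\Q^Z_d$ occurs as such
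a limit. By \eqref{W}, $L_YF$ lies in $\V_{d-2}$, and its limit is $L_ZG$.

We prove (c) for all $F\in\V_d$ by induction on $d$, starting from $\V_d=0$
for $d\ll0$. The order of $G$ is constant on the line $P+\C Q$. Let $e$ be the
minimum of the order of $F$ on this line, and suppose that $e<\ord_PG$. We may
assume that the minimum is attained at $P$. Put $\bar F=[F]^e_P\ne0$. By
induction,
$$
\ord_PL_YF\ge\ord_PL_ZG>e-2\ .
$$
Hence $(-2\partial_s\partial_t-\Delta_z+\bar u)\bar F=0$, where $\bar u$ is
the sum of the terms of the potential that are singular at $P$.

The $\hat\ell_j$ do not involve $t$. So $\bar u$ is independent of $t$, and
$F,G,\bar F$ are polynomials in $t$, with coefficients $F_i,G_i,\bar F_i$ say.
Since $F_0=G_0$, we have $\bar F_0=0$. Let $\bar F_i$ be the first nonzero
coefficient. The coefficient of $t^{i-1}$ in the equation gives
$\partial_s\bar F_i=0$.

Fix a generic $X$, and let $C(\delta)$ be the rational function that equals
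$[F_i]^{e-i}_{P+\delta Q}(X)$ for generic $\delta$. The order of $F_i$ is at
least $e-i$ everywhere on the line, so by \eqref{two} $C$ has no finite poles.
Since $\partial_s\bar F_i=0$, \eqref{two} also gives $C(0)=\bar F_i(X)\ne0$.
But $F_i$, multiplied by the denominator $A$ of $\B_Z$, is holomorphic in
$(1/s,z)$ near $s=\infty$. Hence $C(\infty)=[G_i]^{e-i}_P(X)=0$. This
contradicts Liouville's theorem.
\end{proof}

For an edge $Z$, let $R^Z_e\subset\Q^Z_e$ consist of the functions that are
invariant under translations along $Z$ and have order $>e$ at every point of
$\Lambda\setminus Z$. Put
$$
\rho^Z_d=\sum_{e\le d}\dim R^Z_e\cdot\dim\C[Z]_{d-e}\ ,\qquad
\beta_Z=\rho^Z_{-r}+2\sum_{d<-r}\rho^Z_d\ .
$$

\begin{lemma}\label{L4}
For every edge $Y$ we have $\beta(\B_Y)=\sum_{Z\supseteq Y}\beta_Z$.
Moreover, $\beta_0>0$.
\end{lemma}

\begin{proof}
For the first assertion it suffices to prove that
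\begin{equation}\label{count}
\dim\Q^Y_d=\sum_{Z\supseteq Y}\rho^Z_d\ .
\end{equation}
For $Z\supseteq Y$, let $Z^\circ$ be the set of points of $Z$ lying on no
hyperplane of $\B_Y\setminus\B_Z$. These sets partition $\Lambda$.

Suppose that $F\in\Q^Y_d$ has order $\ge e$ everywhere on $\Lambda$. For
$P\in Z^\circ$, the function $[F]^e_P$ lies in $\Q^Z_e$. It is invariant under
translations along $Z$, because the bound on the order holds all along
$Z^\circ$. As a function of $P$ it is rational, regular on $Z^\circ$, and
homogeneous of degree $d-e$. By \eqref{two} it has no poles on $Z$, so it is a
polynomial. We call this polynomial the {\it symbol} of $F$ on $Z$. Suppose
also that $F$ has order $>e$ on $Z'^\circ$ for all $Z'\supsetneq Z$. Then
\eqref{two}, with $P\in Z^\circ$ and $Q\in\Lambda\setminus Z$, shows that the
symbol takes values in $R^Z_e$.

List the edges containing $Y$ as $Z_1,Z_2,\ldots$, by nonincreasing dimension.
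Let $\mathcal F_{e,i}\subset\Q^Y_d$ consist of the functions of order $\ge e$
on $\Lambda$ and of order $>e$ on $Z_1^\circ,\ldots,Z_{i-1}^\circ$. In
lexicographic order these spaces form a decreasing filtration. It starts from
$\Q^Y_d$ for $e\ll0$, and it vanishes for $e>d$ because $\ord_0F=d$. The
symbol is a map
$$
\mathcal F_{e,i}\to R^{Z_i}_e\otimes\C[Z_i]_{d-e}\ ,
$$
whose kernel is the next term of the filtration.

This map is onto. Given $G\in R_e^{Z_i}$, take $F=G$ if $Z_i=Y$, and otherwise
take $F\in\Q^Y_e$ from Lemma~\ref{L3}. Then $F$ has order $\ge e$ on $Z_i$ and
order $>e$ on $\Lambda\setminus Z_i$, and its symbol on $Z_i$ is the constant
$G$. Multiplying $F$ by homogeneous polynomials in $s,y$ of degree $d-e$ gives
all the required symbols. This proves \eqref{count}.

Let $\kappa(Z)$ be the largest $\nu$ with $\Q^Z_{-\nu}\ne0$. We claim that
$\kappa(Y)>\kappa(Z)$ whenever $Y\subsetneq Z$. Use the coordinates of the
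proof of Lemma~\ref{L3}, and take a nonzero $G\in\Q^Z_{-\kappa(Z)}$. The
operators $\partial_s$, $\partial_t$ and $L_Z$ preserve $\Q^Z$ and lower
degrees, so they kill $G$. Let $F$ be the extension of $G$ given by
Lemma~\ref{L3}. If $\kappa(Y)\le\kappa(Z)$, then likewise
$\partial_tF=L_YF=0$. By (b) we get $F=G$, so $L_Y$ and $L_Z$ have the same
potential. This is false, and the claim follows.

We have $\kappa(\Lambda)=0$, and there is a chain of edges of length $r$ from
$\Lambda$ to $0$. Hence $\kappa(0)\ge r$. For $d=-\kappa(0)$, all the terms of
\eqref{count} with $Z\ne0$ vanish. Thus $\rho^0_d=\dim\Q^0_d>0$, and
$\beta_0>0$.
\end{proof}

The last ingredient concerns the function
$$
T(x)=\sum_S\ \prod_{j\in S}\frac{g_j}{\alpha_j(x)^2}\ ,
$$
where $S$ runs over the sets of $r$ indices for which the $\ell_j$, $j\in S$,
form a basis of the affine functions. The following lemma fails for $n=1$,
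which leaves room for the Adler--Moser potentials.

\begin{lemma}\label{L5}
$I(T)=0$.
\end{lemma}

\begin{proof}
In this proof $Y$ and $Z$ denote {\it flats}, that is, nonempty intersections
of the hyperplanes $H_j$ in $\C^n$. By $(*)$ they are nondegenerate, and no
$\ell_j$ is a nonzero constant on a flat $Z$ of positive dimension. Restrict
to such a flat the terms of $u$ with $H_j\not\supset Z$. The result has the
form
$$
u^Z=\sum_Y g(Z,Y)\,\ell_Y^{-2}\ .
$$
Here $Y$ runs over the flats of codimension one in $Z$, and $\ell_Y$ is a
normalized equation of $Y$ in $Z$. These hyperplanes of $Z$ again satisfy
$(*)$.

Call a potential \eqref{pot} with arbitrary complex $g_j$ {\it balanced} if it
satisfies \eqref{locus} for $i=1$. If $u$ is balanced, then so is $u^{H_j}$.
To see this, let $Y=H_j\cap H_l$, and let $u'$ be the sum of the terms of $u$
whose hyperplanes do not contain $Y$. By splitting,
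$\partial_{\alpha_j}u'=0$ on $H_j$ and $\partial_{\alpha_l}u'=0$ on $H_l$. So
all first derivatives of $u'$ normal to $Y$ vanish on $Y$, as required.
Consequently every $u^Z$ is balanced.

For a flat $Y$ put $T_Y=\sum_S\prod_{j\in S}g_j\alpha_j^{-2}$, summed over the
sets $S$ of size $\operatorname{codim}Y$ with $\bigcap_{j\in S}H_j=Y$. Let
$x_Y$ be the component of $x$ normal to $Y$. If $Y$ is a line, put
$\lambda_Y=\sum g(Y,p)\,g(Y,p')$, summed over unordered pairs of distinct
zero-dimensional flats $p,p'\in Y$. We claim that, for all balanced potentials
satisfying $(*)$,
\begin{equation}\label{flag}
(x^2)^2\,T=\sum_{\dim Y=1}\lambda_Y\,T_Y\ ,\qquad
x_Y^2\,T_Y=\sum_{\substack{Z\supset Y\\ \dim Z=\dim Y+1}}g(Z,Y)\,T_Z\ .
\end{equation}
The first identity is trivial for $n=1$, and the second for
$\operatorname{codim}Y=1$. We argue by induction on these numbers.

The terms of $T$ that contain the index $j$ add up to $g_j\alpha_j^{-2}$ times
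a sum of products of the functions
$$
\sum_{l\,:\,H_l\cap H_j=Y'}g_l\,\alpha_l^{-2}\ .
$$
By splitting, each of these has zero normal derivative on $\alpha_j=0$. Hence
the polar part of $T$ along $\alpha_j=0$ is $g_j\alpha_j^{-2}$ times the
function $T$ of the potential $u^{H_j}$. The same holds for $T_Y$ if
$Y\subset H_j$; otherwise $T_Y$ has no pole there. The factors $x^2$, and
$x_Y^2$ for $Y\subset H_j$, also have zero normal derivative. By induction,
the two sides of each identity have the same polar parts. Their difference is
a polynomial of negative degree, so \eqref{flag} holds.

Apply $I$ to \eqref{flag} and use \eqref{eul}. This gives
$$
(1-n)\,n\,(n+2)\,I(T)=\sum_{\dim Z=2}I(T_Z)\sum_{Y\subset Z}g(Z,Y)\,\lambda_Y\ .
$$
Since $n\ge2$, it remains to show that each inner sum vanishes.

Fix $Z$. Number its lines, and now write $g_j$ for their weights $g(Z,Y)$ and
$\theta_j$ for their complex polar angles. No two of the lines are parallel.
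Put $a_{jl}=\cot(\theta_j-\theta_l)$ and $w_{jl}=1+a_{jl}^2$. The weight of an
intersection point $p$ on the line $j$ is $\sum_lg_lw_{jl}$, summed over the
other lines through $p$. Since $u^Z$ is balanced, the same lines satisfy
\begin{equation}\label{bal}
\sum_lg_l\,a_{jl}\,w_{jl}=0\ .
\end{equation}
The inner sum is therefore a sum over non-concurrent triples of lines. The
triple $\{1,2,3\}$ contributes
$g_1g_2g_3\,(w_{12}w_{13}+w_{21}w_{23}+w_{31}w_{32})$.

Let $a=a_{12}$, $b=a_{23}$ and $c=a_{31}$. Then $ab+bc+ca=1$, so
$1+a^2=(a+b)(a+c)$, and similarly for $b$ and $c$. It follows that
$$
w_{12}w_{13}+w_{21}w_{23}+w_{31}w_{32}=2(a+b)(b+c)(c+a)(a+b+c)
=-2\sum a_{jl}\,w_{jl}\,a_{jh}\ ,
$$
where $(j,l,h)$ runs over the permutations of $(1,2,3)$. Thus the inner sum
equals
$$
-2\sum_{j\ne h}g_j\,g_h\,a_{jh}\sum_lg_l\,a_{jl}\,w_{jl}\ ,
$$
with $l$ running over the lines that miss the intersection point of $j$ and
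$h$. Group these lines by their intersection points with the line $j$. Each
group contributes zero by \eqref{bal}.
\end{proof}

We can now finish the proof of Theorem~\ref{T2}. Substitute
$u=\sum g_j\alpha_j^{-2}$ into the universal polynomial \eqref{diag} with
$\nu=r$. Write the result as $\sum_SU_S$, where $U_S$ collects the monomials
involving exactly the indices in $S$. Only sets with $|S|\le r$ occur. Let
$Z(S)$ be the edge cut out by the $\hat\ell_j$ with $j\in S$.

If $Y\ne0$ is an edge, an isometry \eqref{transl} carries $\B_Y$ to the
subconfiguration of $\A_\infty$ with the same indices. So \eqref{trace} gives
$$
\beta(\B_Y)=\sum_{Z(S)\supseteq Y}I(U_S)\ .
$$
Comparing this with Lemma~\ref{L4}, we find by descending induction on $Z$
that $\beta_Z=\sum_{Z(S)=Z}I(U_S)$ for all $Z\ne0$. The remaining sets $S$,
those with $Z(S)=0$, are the bases. By \eqref{diag}, their terms add up to
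$(-1/2)^r\,T$. Applying \eqref{trace} to $\A_\infty$, and then
Lemmas~\ref{L5} and~\ref{L4}, we obtain
$$
\beta(\A_\infty)=\sum_{Z\ne0}\beta_Z+(-1/2)^r\,I(T)=\beta(\hat\A)-\beta_0
<\beta(\hat\A)\ .
$$
This contradicts \eqref{semi}, and Theorem~\ref{T2} is proved.

We close with the case of real normals, in which the affine problem reduces
completely to the linear one. The constants $c_j$ may still be complex.

\begin{theorem}\label{T3}
The potentials of locus configurations with real normals $\alpha_j$ are, up to
a real orthogonal transformation and a complex translation, exactly the sums
$$
u=v_1(x_1)+\ldots+v_p(x_p)+u_0(x_{p+1},\ldots,x_n)\ ,\qquad 0\le p\le n\ ,
$$
where the $v_i$ are Adler--Moser potentials and $u_0$ is the potential of a
linear locus configuration with real normals.
\end{theorem}

\begin{proof}
Such sums clearly satisfy \eqref{locus}. Conversely, suppose that the
configuration contains two parallel hyperplanes $x_1=b_1$ and $x_1=b_2$, with
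normal $\alpha_1$. Let $u'$ be the sum of the terms of $u$ whose hyperplanes
are not parallel to them. By splitting, $\partial_1u'$ vanishes on both
hyperplanes. Subtract these two identities and take the leading term as
$x'=(x_2,\ldots,x_n)$ tends to infinity:
$$
\sum_lg_l\,(\alpha_1,\alpha_l)^2\,\alpha_l(0,x')^{-4}=0\ .
$$
For generic real $x'$ all the terms are nonnegative. Hence $u'$ does not
depend on $x_1$, and $u-u'$ is an Adler--Moser potential in $x_1$.

Remove all such parallel families in turn. What remains is a locus
configuration with real, pairwise non-proportional normals. It has no zero
angles, so it is linear by Theorem~\ref{T2}.
\end{proof}

\end{document}
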